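\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb F_p}
\newcommand{\CC}{\mathcal C}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The dichotomy for adjoint algebraic entropy\\ by a diagonal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Dikranjan, Giordano Bruno and Salce that every endomorphism of an Abelian group has adjoint algebraic entropy zero or infinity. Their description of the endomorphisms of zero entropy is obtained at the same time. The proof is a diagonal argument in linear algebra over the field with $p$ elements. It uses no Pontryagin duality, no Addition Theorem, no structure theory of modules and no previously computed value of an entropy. The duality formula and the discontinuity criterion for compact Abelian groups are then recovered, and an example shows that the dichotomy fails for non-Abelian groups.
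\end{abstract}

\section{Introduction}

The algebraic entropy $\ent(\phi)$ of an endomorphism $\phi$ of an Abelian group $G$ goes back to Adler, Konheim and McAndrew \cite{AKM}, and its theory was developed in \cite{W} and \cite{DGSZ}. It records how fast the sums $F+\phi F+\dots+\phi^{n-1}F$ grow when $F$ is a finite subgroup. Dikranjan, Giordano Bruno and Salce \cite{DGS} considered instead the growth of the index of $N\cap\phi^{-1}N\cap\dots\cap\phi^{-n+1}N$, when $N$ has finite index. For the resulting \emph{adjoint algebraic entropy} $\ent^\star(\phi)$ they proved the Dichotomy Theorem \cite[Theorem 7.6 and Corollary 7.7]{DGS}:
$$
\ent^\star(\phi)=
\begin{cases}
0 & \text{if $\phi$ is algebraic on $G/pG$ for every prime $p$,}\\
\infty & \text{otherwise.}
\end{cases}
$$

Their proof reduces to $G/pG$ by means of the formula $\ent^\star(\phi)=\ent(\phi^*)$, where $\phi^*$ is the Pontryagin adjoint, and of a result on socles from \cite{DGSZ}. It then regards $G/pG$ as an $\K[X]$-module and distinguishes three cases: non-torsion, torsion and non-reduced, and reduced torsion unbounded. In each case structure theory supplies a submodule of special form. To conclude, one needs the Addition Theorem of \cite{DGSZ}, the entropy of the Bernoulli shifts on direct products from \cite{AGB}, and an estimate for the adjoint entropy of a polynomial in $\phi$.

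Giordano Bruno \cite{GB} later computed the adjoint entropy of the Bernoulli shifts directly, which replaces one of these ingredients. The surveys \cite{DG1,DG2} refer to \cite{DGS} for the theorem. The adjoint entropy is also studied by Goldsmith and Gong \cite{GG}, and its analogue for vector spaces by Giordano Bruno and Salce \cite{GS}. We have not been able to consult the proofs in these last two papers, so our comparison is with \cite{DGS}, as supplemented by \cite{GB}.

The proof given here needs none of the ingredients above and treats the three cases at once. If $\phi$ is not algebraic on $G/pG$, then every non-zero polynomial in $\phi$ has infinite image there, and there are only countably many such polynomials. These two facts are enough to produce, for each $k$, a subgroup whose $n$-th intersection has index exactly $p^{kn}$ for all $n$. The criterion in terms of $G/pG$ is that of \cite{DGS}, and so is the idea of looking for non-torsion elements in the dual module. What we contribute is the way of finding them, $k$ at a time, by a diagonal choice. The choice itself is a standard device, close to a category argument of Kaplansky (see Remark \ref{baire}).

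Section \ref{def} fixes the definitions. The whole proof of the dichotomy is in Section \ref{dich}, and consists of Lemmas \ref{zero} and \ref{infinite}. In Section \ref{appl} we recover the duality formula and the applications in \cite{DGS} to compact groups and to shifts, and we answer a question from \cite{DG1}.

Groups are Abelian everywhere except in Example \ref{nonab}.

\section{Definition and existence}\label{def}

We write $\N=\{0,1,2,\dots\}$ and $\N_+=\N\setminus\{0\}$, and $\CC(G)$ for the family of subgroups of finite index in $G$. Given $\phi\in\End(G)$, $N\in\CC(G)$ and $n\in\N_+$, put
$$
B_n(\phi,N)=\{x\in G:\phi^jx\in N\text{ for }0\le j<n\},\qquad C_n(\phi,N)=G/B_n(\phi,N).
$$
The map $x\mapsto(x,\phi^nx)$ induces an embedding of $C_{n+m}(\phi,N)$ in $C_n(\phi,N)\times C_m(\phi,N)$. Hence these groups are finite and the sequence $\log|C_n(\phi,N)|$ is subadditive. By Fekete's lemma the limit below exists, and one defines
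$$
H^\star(\phi,N)=\lim_{n\to\infty}\frac{\log|C_n(\phi,N)|}{n},\qquad
\ent^\star(\phi)=\sup_{N\in\CC(G)}H^\star(\phi,N).
$$

For a prime $p$, let $\overline\phi_p$ be the linear map induced by $\phi$ on the $\K$-vector space $G/pG$. A linear map $\psi$ of an $\K$-vector space is \emph{algebraic} if $f(\psi)=0$ for some non-zero $f\in\K[X]$. It is \emph{quasi-periodic} if $\psi^s=\psi^t$ for some $s<t$ in $\N$.

\section{Dichotomy}\label{dich}

We begin with the easy half.

\begin{lemma}\label{zero}
Let $G$ be an Abelian group and $\phi\in\End(G)$. If $\overline\phi_p$ is algebraic for every prime $p$, then $\ent^\star(\phi)=0$.
\end{lemma}

\begin{proof}
For each $p$, lift a monic polynomial annihilating $\overline\phi_p$ to a monic $f_p\in\Z[X]$, so that $f_p(\phi)G\subseteq pG$. Let $N\in\CC(G)$ have index $m=p_1\cdots p_r$, with the primes $p_i$ not necessarily distinct. The polynomial $f=f_{p_1}\cdots f_{p_r}$ is monic, say of degree $d$, and
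$$
f(\phi)G\subseteq mG\subseteq N.
$$
Let $n>d$ and $x\in B_n(\phi,N)$. The element $f(\phi)(\phi^{n-d}x)$ of $N$ differs from $\phi^nx$ by an integer combination of $x,\phi x,\dots,\phi^{n-1}x$, so $\phi^nx\in N$. Thus $B_{n+1}(\phi,N)=B_n(\phi,N)$ for all $n>d$, and $H^\star(\phi,N)=0$.
\end{proof}

The other half is the diagonal argument.

\begin{lemma}\label{infinite}
Let $G$ be an Abelian group and $\phi\in\End(G)$. If $\overline\phi_p$ is not algebraic for some prime $p$, then for every $k\in\N_+$ there is $N\in\CC(G)$ such that
$$
|C_n(\phi,N)|=p^{kn}\quad\text{for all } n\in\N_+.
$$
In particular, $\ent^\star(\phi)=\infty$.
\end{lemma}

\begin{proof}
Write $V=G/pG$ and $\psi=\overline\phi_p$. For every non-zero $f\in\K[X]$, the $\psi$-invariant subspace $f(\psi)V$ is infinite. Otherwise it would be annihilated by $g(\psi)$ for some non-zero $g\in\K[X]$, and then $(gf)(\psi)=0$. So for every non-zero $k$-tuple $(f_1,\dots,f_k)\in\K[X]^k$ the subspace
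$$
\{(f_1(\psi)v,\dots,f_k(\psi)v):v\in V\}
$$
of $V^k$ is infinite. There are countably many tuples; list the corresponding subspaces as $W_1,W_2,\dots$

Choose successively $w_t\in W_t$ outside the span of $w_1,\dots,w_{t-1}$, which is a finite set. The vectors $w_t$ are linearly independent, so some linear form $\lambda:V^k\to\K$ takes the value $1$ on all of them. Write $\lambda(v_1,\dots,v_k)=\lambda_1(v_1)+\dots+\lambda_k(v_k)$, with linear forms $\lambda_i$ on $V$. Since $\lambda$ does not vanish identically on any $W_t$,
\begin{equation}\label{indep}
\lambda_1\circ f_1(\psi)+\dots+\lambda_k\circ f_k(\psi)\neq0
\quad\text{whenever } (f_1,\dots,f_k)\neq0.
\end{equation}
This says precisely that the forms $\lambda_i\circ\psi^j$, for $1\le i\le k$ and $j\in\N$, are linearly independent over $\K$.

Let $N$ be the preimage in $G$ of $\ker\lambda_1\cap\dots\cap\ker\lambda_k$. Then $B_n(\phi,N)$ is the preimage of the common kernel of the $kn$ independent forms $\lambda_i\circ\psi^j$ with $j<n$, so its index is $p^{kn}$. Hence $H^\star(\phi,N)=k\log p$, and $k$ was arbitrary.
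\end{proof}

One of the two lemmas applies to any given endomorphism, so we have proved the theorem.

\begin{theorem}\label{main}
Let $G$ be an Abelian group and $\phi\in\End(G)$. Then $\ent^\star(\phi)=0$ if $\overline\phi_p$ is algebraic for every prime $p$, and $\ent^\star(\phi)=\infty$ otherwise. \qed
\end{theorem}

The remaining characterizations in \cite[Theorem 7.5 and Corollary 7.7]{DGS} follow at once.

\begin{corollary}\label{char}
For an endomorphism $\phi$ of an Abelian group $G$, each of the conditions $\ent^\star(\phi)=0$ and $\ent^\star(\phi)<\infty$ holds if and only if $\overline\phi_p$ is algebraic for all primes $p$. For a fixed prime $p$, the following are equivalent:
\begin{itemize}
\item[(a)] $\overline\phi_p$ is algebraic;
\item[(b)] $f(\phi)G\subseteq pG$ for some monic $f\in\Z[X]$;
\item[(c)] $\overline\phi_p$ is quasi-periodic;
\item[(d)] $\ent^\star(\overline\phi_p)=0$;
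\item[(e)] $\ent^\star(\overline\phi_p)<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion restates Theorem \ref{main}. Apply it to $V=G/pG$, for which $V/pV=V$ and $V/qV=0$ for all primes $q\ne p$; this gives the equivalence of (a), (d) and (e). If (a) holds, the ring $\K[\overline\phi_p]$ is finite, so two powers of $\overline\phi_p$ coincide and (c) holds. If (c) holds, then (b) holds with $f=X^t-X^s$. Reduction modulo $p$ shows that (b) implies (a).
\end{proof}

\begin{remark}\label{baire}
Condition \eqref{indep} says that $\lambda_1,\dots,\lambda_k$ are independent in the $\K[X]$-module $\Hom(V,\K)$. One can also find them by the Baire category theorem, because the forms vanishing on a given $W_t$ make up a closed nowhere dense subgroup of the compact group $\Hom(V^k,\K)$. In this form the argument is a relative of Kaplansky's proof that a locally algebraic bounded operator on a Banach space is algebraic \cite{K}.
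\end{remark}

\section{Applications to the Pontryagin adjoint and to shifts}\label{appl}

For a finite subgroup $F$ of $G$, let $T_n(\phi,F)=F+\phi F+\dots+\phi^{n-1}F$. The algebraic entropy is
$$
\ent(\phi)=\sup_{F\text{ finite}}\ \lim_{n\to\infty}\frac{\log|T_n(\phi,F)|}{n}.
$$
Let $G^*=\Hom(G,\mathbb R/\Z)$, and let $\phi^*\in\End(G^*)$ be given by $\phi^*\chi=\chi\circ\phi$.

To transfer the dichotomy to compact groups we need \cite[Theorem 5.3]{DGS}. For completeness we include a proof, which is the annihilator computation of \cite{DGS} read in the opposite direction. It uses only that, for a finite Abelian group $A$, one has $|A^*|=|A|$ and the characters separate the points of $A$.

\begin{theorem}\label{dual}
Every endomorphism $\phi$ of an Abelian group $G$ satisfies $\ent^\star(\phi)=\ent(\phi^*)$.
\end{theorem}

\begin{proof}
For a finite subgroup $F$ of $G^*$, let $F^\top=\bigcap_{\chi\in F}\ker\chi$. Evaluation embeds $G/F^\top$ in $F^*$, and $F$ in $(G/F^\top)^*$. Therefore $G/F^\top$ is finite, of order $|F|$. Conversely, each $N\in\CC(G)$ equals $F^\top$, where $F\cong(G/N)^*$ is the group of characters vanishing on $N$.

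Both $T_n(\phi^*,F)^\top$ and $B_n(\phi,F^\top)$ consist of the $x\in G$ such that $\chi(\phi^jx)=0$ for all $\chi\in F$ and $0\le j<n$. Hence $|T_n(\phi^*,F)|=|C_n(\phi,F^\top)|$. Now take growth rates, and then the supremum over $F$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 7.8 and 7.9]{DGS}}]\label{compact}
A continuous endomorphism $\psi$ of a compact Abelian group $K$ has $\ent(\psi)\in\{0,\infty\}$. Equivalently, an endomorphism of $K$ with finite positive algebraic entropy cannot be continuous.
\end{corollary}

\begin{proof}
Let $G$ be the group of continuous characters of $K$, and define $\phi\in\End(G)$ by $\phi\chi=\chi\circ\psi$. By the Pontryagin duality theorem \cite{HR}, evaluation is an isomorphism $K\to G^*$, and it carries $\psi$ to $\phi^*$. Apply Theorems \ref{dual} and \ref{main}.
\end{proof}

The values on the Bernoulli shifts, which are an input to the proof in \cite{DGS}, now become a consequence of the theorem.

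\begin{example}\label{shifts}
Let $\beta$ be the left or right shift of $\K^{(\N)}$, or the two-sided shift of $\K^{(\Z)}$, and let $(e_i)$ be the standard basis. For each $d\in\N$, the vectors $e_d,\beta e_d,\dots,\beta^de_d$ are distinct members of this basis. So no polynomial of degree $d$ annihilates $\beta$, and $\ent^\star(\beta)=\infty$ by Lemma \ref{infinite}.
\end{example}

The definitions of $H^\star$ and $\ent^\star$ make sense for any group, with $|C_n(\phi,N)|$ read as an index. Since $H^\star(\phi,N)$ cannot decrease when $N$ shrinks, and every subgroup of finite index contains a normal one of finite index, the supremum may be taken over normal subgroups. Dikranjan and Giordano Bruno asked whether the dichotomy holds in this generality \cite[Problem 6.2.6]{DG1}. It does not, by the following example; we do not know whether this has been noted before.

\begin{example}\label{nonab}
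Let $S$ be a finite non-Abelian simple group, and let $\phi$ be the left shift of the restricted direct product $G=\bigoplus_{i\in\N}S_i$ of copies of $S$. For $k\in\N_+$ put $N_k=\bigoplus_{i\ge k}S_i$. Then $B_n(\phi,N_k)=N_{k+n-1}$, so $H^\star(\phi,N_k)=\log|S|$.

Let $N$ be a normal subgroup of finite index. The image of each $S_i$ in $G/N$ is trivial or isomorphic to $S$. Images with different indices commute elementwise, so the non-trivial ones, being non-Abelian, are pairwise distinct. As $G/N$ is finite, only finitely many are non-trivial. Thus $N\supseteq N_k$ for some $k$, and $H^\star(\phi,N)\le\log|S|$. We conclude that $\ent^\star(\phi)=\log|S|$, which is finite and positive.
\end{example}

\end{document}
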